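\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\gw}{\langle\;\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}{Fact}

\title[The minimal trivalent configuration by deformation]
{The local Gromov--Witten invariants of the minimal trivalent configuration by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Karp, Liu and Mari\~no for the local
Gromov--Witten invariants of the minimal trivalent configuration and of a chain
of rational curves inside it. A neighborhood of the configuration embeds in a
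blowup of $(\bP^1)^3$ at infinitely near points on three skew lines. We slide the
points apart along the lines. In each class under consideration, there is then
either no stable map at all, or a single $(-1,-1)$-curve onto which every stable
map goes. The formulas follow in all genera from the multiple cover formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a curve in a smooth projective threefold whose canonical bundle is
trivial near $Y$. If the stable maps to $Y$ in a given class cannot be deformed
away from $Y$, then they make a well defined contribution to the Gromov--Witten
invariant of the threefold. This contribution is a local invariant of $Y$.

The basic example is a $(-1,-1)$-curve, that is, a smooth rational curve with
normal bundle $\cO(-1)\oplus\cO(-1)$. Its invariants were found in genus zero by
Aspinwall and Morrison \cite{AM} (see also Manin \cite{Ma}), in genus one by
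Graber and Pandharipande \cite{GP}, and in all genera by Faber and Pandharipande
\cite{FP}. Bryan, Katz and Leung \cite{BKL} treated contractible curves, and Bryan
and Karp \cite{BK} treated the closed topological vertex, which consists of three
rational curves through a point. Karp, Liu and Mari\~no \cite{KLM} extended each
leg of the vertex to a chain. They called the result the \emph{minimal trivalent
configuration} and computed its local invariants in two families of classes.

In this paper we reprove these two formulas, \cite[Theorems 1 and 2]{KLM}, by
reducing them directly to the basic example.

\subsection{Local Gromov--Witten invariants}

The minimal trivalent configuration is a curve
\[
Y^N=\bigcup_{i=1}^3\,\bigl(A_{i,1}\cup\dots\cup A_{i,N}\bigr)
\]
in a toric blowup $X^{N+1}$ of $\bP^3$. It consists of three chains of $\bP^1$'s,
whose first members $A_{1,1},A_{2,1},A_{3,1}$ share a point. We recall the
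construction in Section~\ref{sec:construction}. In \cite{KLM} the curves
$A_{1,j},A_{2,j},A_{3,j}$ are called $A_j,B_j,C_j$.

Let $\vd=\sum d_{i,j}[A_{i,j}]$ with all $d_{i,j}\ge0$, and let
$\Mbar_g(X^{N+1},\vd)$ be the stack of stable maps of class $\vd$ from connected
curves of genus $g$. Suppose that the maps with image in $Y^N$ form an open and
closed subset of this stack. The local invariant $N^g_\vd(Y^N)$ is then the degree
of the restriction of the virtual class to that subset. We consider two cases:
\begin{enumerate}
\item[(i)] $d_{1,1}=d_{2,1}=d_{3,1}=1$;
\item[(ii)] $d_{1,1}>0$, and $d_{2,j}=d_{3,j}=0$ for all $j$.
\end{enumerate}
Define $C_g$ by
\[
\sum_{g\ge0}C_g\lambda^{2g}=\Bigl(\frac{\lambda/2}{\sin(\lambda/2)}\Bigr)^2 .
\]

\begin{theo}[The minimal trivalent configuration]\label{thm:tri}
In case \textup{(i)} the local invariant is defined for every $g\geq 0$, and
\[
N^g_\vd(Y^N)=\begin{cases}
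C_g&\text{if }1=d_{i,1}\ge d_{i,2}\ge\dots\ge d_{i,N}\ge0\text{ for }i=1,2,3,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theo}

\begin{theo}[A chain of rational curves]\label{thm:chain}
In case \textup{(ii)} the local invariant is defined for every $g\geq 0$. With $d=d_{1,1}$,
\[
N^g_\vd(Y^N)=\begin{cases}
C_g\,d^{2g-3}&\text{if, for some $1\le k\le N$, $d_{1,j}=d$ for $j\le k$ and $d_{1,j}=0$ for $j>k$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theo}

We quote two results from Gromov--Witten theory. For a smooth projective
threefold $V$ and a class $\beta$ with $K_V\cdot\beta=0$, write $\gw^V_{g,\beta}$
for the degree of $[\Mbar_g(V,\beta)]^{\mathrm{vir}}$.

\begin{fact}[Deformation invariance \cite{BF,LT}]\label{fact:def}
Let $V_t$ be a smooth projective family of threefolds over a smooth connected
curve. Let $\beta\in H_2(V_t,\bZ)$ be a locally constant class with
$K_{V_t}\cdot\beta=0$. Then $\gw^{V_t}_{g,\beta}$ does not depend on $t$.
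\end{fact}

\begin{fact}[Multiple covers {\cite[Theorem 3]{FP}}; \cite{AM,Ma,GP} for $g\le1$]\label{fact:mc}
The genus $g$, degree $d>0$ local invariant of a $(-1,-1)$-curve in a smooth
projective threefold is $C_g\,d^{2g-3}$.
\end{fact}

Fact~\ref{fact:mc} serves only to supply the numerical value. Without it, the
argument shows that each invariant in the theorems is either zero or a local
invariant of one $(-1,-1)$-curve.

\subsection{The method and earlier proofs}

There are two computations of these invariants in \cite{KLM}. The first passes to
global invariants of $X^{N+1}$ through a case analysis of its torus invariant
curves. Besides Facts~\ref{fact:def} and~\ref{fact:mc}, it then uses a vanishing
lemma for negative multiplicities and a rule for discarding points of
multiplicity zero (see \cite{H,K}), together with the Cremona symmetry and the
evaluation of the closed vertex from \cite{BK}. The second computation uses the
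theory of the topological vertex \cite{LLLZ}. We need none of these further
results. The other topic of \cite{KLM}, formal invariants and the comparison of
vertex amplitudes, is not treated here.

Our proof compactifies a neighborhood of $Y^N$ differently, as a blowup of
$(\bP^1)^3$ whose centers can slide along three skew lines. For every position of
the centers, the image of a stable map in $(\bP^1)^3$ is located by one piece of
linear algebra (Lemma~\ref{lem:image}): three points of $\bP^1\times\bP^1$, not
all on one ruling, lie on a unique curve of bidegree $(1,1)$. In case (i) the
image is the union of the coordinate axes when the centers are infinitely near,
and it is a graph of M\"obius transformations when they are distinct. The first
statement shows that the local invariants are defined, and the second computes
them.

Several ideas are borrowed. Realizing local invariants as global invariants of a
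blowup goes back to Bryan and Leung \cite{BL}, and it is the starting point of
\cite{BK,KLM}. Excluding exceptional components by their canonical degree appears
in \cite{BK}. Deforming a configuration into $(-1,-1)$-curves is the method that
\cite{BKL} applies to contractible curves. Karp and Ranganathan \cite{KR} compared
the invariants of point blowups of $\bP^3$ and of $(\bP^1)^3$. Their Example~3
matches the curve of tridegree $(1,1,1)$ through three points with the twisted
cubic through six. We do not use their comparison theorem, only the fact that the
two toric varieties have an open set in common.

\section{Deformation}\label{sec:deformation}

Here we construct a family of threefolds $V_t$ and prove
Theorems~\ref{thm:tri} and~\ref{thm:chain}, granting that the local invariants of
$Y^N$ are defined and equal to ordinary invariants of $V_0$. That statement is
Proposition~\ref{prop:global}. Its proof, in Sections~\ref{sec:construction}
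and~\ref{sec:local}, uses nothing from this section beyond Lemma~\ref{lem:image}
and the definitions preceding it.

\subsection{The blowup of $(\bP^1)^3$ at points}\label{sec:family}

Let $W=(\bP^1)^3$, with coordinates $x_1,x_2,x_3\in\bC\cup\{\infty\}$. The index
$i$ is always read modulo $3$. The lines
\[
\ell_i=\{x_i=\infty,\ x_{i-1}=0\}
\]
are pairwise disjoint. For $a\in\bC$, let $p_i(a)$ be the point of $\ell_i$ with
$x_{i+1}=a$:
\[
p_1(a)=(\infty,a,0),\qquad p_2(a)=(0,\infty,a),\qquad p_3(a)=(a,0,\infty).
\]
For $t\in\bC$, define $\pi\colon V_t\to W$ by blowing up, for each $i$, the points
\[
p_i(t),\ p_i(2t),\ \dots,\ p_i(Nt)
\]
in this order, each taken on the current proper transform of $\ell_i$. Thus $V_1$
is a blowup at $3N$ distinct points, and $V_0$ is a blowup at three chains of
infinitely near points.

The $V_t$ form a smooth projective family over $\bC$. To see this, start from
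$W\times\bC$ and blow up in turn the sections $t\mapsto p_i(jt)$, each lifted to
the proper transform of $\ell_i\times\bC$. The lift exists because the earlier
centers meet this surface in divisors or not at all, so that its proper transform
is again $\ell_i\times\bC$. Blowing up a section of a smooth projective family
gives another such family, whose fibers are the blowups of the old fibers.

Let $H_i$ be the pullback of the point class from the $i$th factor of $W$. Let
$E_{i,j}$ be the total transform of the exceptional plane of the $j$th blowup on
$\ell_i$. These classes come from the total space of the family, they form a basis
of $H^2(V_t,\bZ)$, and
\begin{equation}\label{eq:K}
-K_{V_t}=2\sum_iH_i-2\sum_{i,j}E_{i,j}.
\end{equation}
Put $d_{i,N+1}=0$, and define $\beta_\vd\in H_2(V_t,\bZ)$ by
\begin{equation}\label{eq:beta}
H_i\cdot\beta_\vd=d_{i,1},\qquad E_{i,j}\cdot\beta_\vd=d_{i,j}-d_{i,j+1}.
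\end{equation}
Then $\sum_jE_{i,j}\cdot\beta_\vd=d_{i,1}$, and so $K_{V_t}\cdot\beta_\vd=0$. In
cases (i) and (ii), Proposition~\ref{prop:global} and Fact~\ref{fact:def} give
\begin{equation}\label{eq:main}
N^g_\vd(Y^N)=\gw^{V_0}_{g,\beta_\vd}=\gw^{V_1}_{g,\beta_\vd}.
\end{equation}

\subsection{Curves in the blowup}

\begin{lemm}\label{lem:image}
Let $t\in\bC$, let $f\colon\Sigma\to V_t$ be a stable map of class $\beta_\vd$, and
let $Z=\pi(f(\Sigma))$.
\begin{enumerate}
\item[(a)] In case \textup{(i)} there are $k_1,k_2,k_3\in\{1,\dots,N\}$ such that,
with $a_i=k_it$, the curve $Z$ satisfies the three equations of bidegree $(1,1)$
\begin{equation}\label{eq:curve}
x_ix_{i+1}=a_i(x_i-a_{i-1}),\qquad i=1,2,3.
\end{equation}
\item[(b)] In case \textup{(ii)} there is $k\in\{1,\dots,N\}$ such that $Z$ is the
line $\{x_2=kt,\ x_3=0\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose $d_{i,1}>0$. Since $\sum_jE_{i,j}\cdot\beta_\vd=d_{i,1}$, the image of $f$
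meets one of the effective divisors $E_{i,j}$, say $E_{i,k_i}$. Hence $Z$ contains
$p_i(a_i)$, where $a_i=k_it$.

In case (ii), the coordinates $x_2$ and $x_3$ have degree zero on the connected
curve $\Sigma$, so they are constant, while $x_1$ is not. This proves (b).

In case (i), consider $(x_i,x_{i+1})\colon\Sigma\to\bP^1\times\bP^1$. The
pushforward of $[\Sigma]$ is a divisor of bidegree $(1,1)$, say
\[
c_0x_ix_{i+1}+c_1x_i+c_2x_{i+1}+c_3=0 .
\]
The image of $\Sigma$ is connected, so it has no isolated points and equals the
support of this divisor. It contains the projections
\[
(0,\infty),\qquad(\infty,a_i),\qquad(a_{i-1},0)
\]
of $p_{i+1}(a_{i+1})$, $p_i(a_i)$ and $p_{i-1}(a_{i-1})$. These three points give
$c_2=0$, $c_1=-a_ic_0$ and $c_3=-a_{i-1}c_1$, which is \eqref{eq:curve}.
\end{proof}

Now take $t=1$. For $\vk=(k_1,k_2,k_3)\in\{1,\dots,N\}^3$, the equations
\eqref{eq:curve} with $i=1,2$ read
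\[
x_2=k_1\Bigl(1-\frac{k_3}{x_1}\Bigr),\qquad x_3=k_2\Bigl(1-\frac{k_1}{x_2}\Bigr).
\]
Both are M\"obius transformations, so they define a smooth rational curve in $W$
on which each $x_i$ is a coordinate. Let $\Gamma_\vk\subset V_1$ be its proper
transform. Let $L_k\subset V_1$ be the proper transform of the line
$\{x_2=k,\ x_3=0\}$, for $1\le k\le N$.

\begin{lemm}\label{lem:normal}
The curves $\Gamma_\vk$ and $L_k$ are $(-1,-1)$-curves, and
\[
H_i\cdot\Gamma_\vk=1,\quad E_{i,j}\cdot\Gamma_\vk=\delta_{j,k_i},\qquad
H_i\cdot L_k=\delta_{i,1},\quad E_{i,j}\cdot L_k=\delta_{i,1}\delta_{j,k}.
\]
In particular, both have degree zero on $K_{V_1}$.
\end{lemm}

\begin{proof}
The curve $\pi(\Gamma_\vk)$ passes through $p_1(k_1)$, $p_2(k_2)$ and $p_3(k_3)$, at
$x_1=\infty$, $0$ and $k_3$. It contains no other center, since it meets each
divisor $\{x_i=\infty\}$ only once. The only center on $\pi(L_k)$ is $p_1(k)$. This
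gives the intersection numbers, and \eqref{eq:K} gives the last assertion.

An automorphism of $W$ takes $\pi(\Gamma_\vk)$ to the diagonal, whose normal bundle
is $T_{\bP^1}^{\oplus3}/T_{\bP^1}\cong\cO(2)^{\oplus2}$. The normal bundle of
$\pi(L_k)$ is trivial. Blowing up a point of a smooth rational curve tensors its
normal bundle with $\cO(-1)$ \cite[B.6.10]{Fu}. This happens three times for
$\Gamma_\vk$ and once for $L_k$.
\end{proof}

\begin{prop}\label{prop:general}
Let $f\colon\Sigma\to V_1$ be a stable map of class $\beta_\vd$. In case
\textup{(i)}, the cycle $f_*[\Sigma]$ equals $\Gamma_\vk$ for some $\vk$. In case
\textup{(ii)}, it equals $d_{1,1}L_k$ for some $k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:image}, $f_*[\Sigma]=n\Gamma+R$, where $\Gamma$ is some
$\Gamma_\vk$ in case (i) and some $L_k$ in case (ii), and $R$ is an effective cycle
in the exceptional planes. Intersecting with $H_1$ gives $n=d_{1,1}$. Both
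$\beta_\vd$ and $\Gamma$ have degree zero on $K_{V_1}$, hence so does $R$. But
$-K_{V_1}$ restricts to $\cO(2)$ on every exceptional plane. Therefore $R=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tri}}

By \eqref{eq:beta} and Lemma~\ref{lem:normal}, we have $\beta_\vd=[\Gamma_\vk]$ if
and only if $d_{i,j}-d_{i,j+1}=\delta_{j,k_i}$ for all $i,j$, that is,
\[
d_{i,j}=1\ \text{ for }j\le k_i,\qquad d_{i,j}=0\ \text{ for }j>k_i .
\]
Such a $\vk$ exists precisely when the three sequences $d_{i,1},\dots,d_{i,N}$ are
nonincreasing, and it is then unique. If there is no such $\vk$, then
$\Mbar_g(V_1,\beta_\vd)$ is empty by Proposition~\ref{prop:general}, and
\eqref{eq:main} is zero. Otherwise, by the same proposition,
$\Mbar_g(V_1,\beta_\vd)$ consists of the degree one maps to the $(-1,-1)$-curve
$\Gamma_\vk$. Then \eqref{eq:main} equals $C_g$ by Fact~\ref{fact:mc}. \qed

\subsection{Proof of Theorem~\ref{thm:chain}}

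In the same way, $\beta_\vd=d[L_k]$ if and only if $d_{1,j}=d$ for $j\le k$ and
$d_{1,j}=0$ for $j>k$. If there is no such $k$, then $\Mbar_g(V_1,\beta_\vd)$ is
empty. Otherwise $k$ is unique, and $\Mbar_g(V_1,\beta_\vd)$ consists of the degree
$d$ maps to the $(-1,-1)$-curve $L_k$. Then \eqref{eq:main} equals $C_gd^{2g-3}$ by
Fact~\ref{fact:mc}. \qed

\section{Construction}\label{sec:construction}

We recall the pair $Y^N\subset X^{N+1}$ from \cite[Section 3]{KLM} and locate $Y^N$
in $V_0$.

View $\bP^3$ as a compactification of $\bC^3$, with coordinates $x_1,x_2,x_3$. Let
$X^1$ be its blowup at the points at infinity of the three coordinate axes. The
proper transform of the $i$th axis meets an exceptional plane in a point
$q_{i,1}$. Two torus invariant lines of that plane pass through $q_{i,1}$. Choose
one of them, $m_i$, compatibly with the cyclic permutation of the coordinates. For
$j=1,\dots,N$, blow up $q_{i,j}$, and let $q_{i,j+1}$ be the point where the new
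exceptional plane meets the proper transform of $m_i$. The result is
$X^{N+1}$.\footnote{In \cite{KLM} each new center is one of two torus fixed points,
and the choice is recorded in figures. It is the choice made here: the proper
transform of $m_1$ is the invariant curve of class $e_1-\dots-e_{N+1}$ in
\cite[Section 4.1]{KLM}.}

The curve $A_{i,1}$ is the proper transform of the $i$th axis. For $1\le j<N$, the
curve $A_{i,j+1}$ is the proper transform of a line in the exceptional plane over
$q_{i,j}$, namely the line joining $q_{i,j+1}$ to the point where $A_{i,j}$ meets
that plane.

\begin{lemm}\label{lem:nbhd}
Some Zariski open neighborhood $U$ of $Y^N$ in $X^{N+1}$ is also an open subset of
$V_0$, with $q_{i,1},\dots,q_{i,N}$ corresponding to the centers over $p_i(0)$.
\end{lemm}

\begin{proof}
Let $v_1,v_2,v_3$ be the standard basis of $\bZ^3$, and let $v_0=-v_1-v_2-v_3$. The
fan of $X^1$ arises from that of $\bP^3$ by subdividing each cone
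$\langle v_0,v_{i-1},v_{i+1}\rangle$, where $i\pm1$ is taken in $\{1,2,3\}$, along
the ray through $v_0+v_{i-1}+v_{i+1}=-v_i$. So it contains the positive octant and
the three octants adjacent to it. These four cones also belong to the fan of $W$.
They define a common open subset $U^1$ of $X^1$ and $W$, the locus in $W$ where at
most one coordinate is infinite.

The set $U^1$ contains the three complete axes. In it, $q_{i,1}=p_i(0)$ and the
$i$th exceptional plane of $X^1$ is $\{x_i=\infty\}$. Exchanging $x_2$ and $x_3$ if
necessary, which affects neither theorem, we may assume that $m_i$ and $\ell_i$
agree on $U^1$. Then $X^{N+1}\to X^1$ and $V_0\to W$ are the same sequence of
blowups over $U^1$. Let $U$ be the preimage of $U^1$.
\end{proof}

\subsection{The exceptional locus}\label{sec:exceptional}

Fix $i$, and let $S_j\subset V_0$ be the proper transform of the exceptional plane
over $q_{i,j}$. Thus $\pi^{-1}(p_i(0))=S_1\cup\dots\cup S_N$. The proper transform
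of $\ell_i$ is transverse to each new exceptional plane, so the next blowup
separates the two. Hence $q_{i,j+1}$ lies on the $j$th plane and on none of the
earlier ones.

It follows that $S_N\cong\bP^2$, and that for $j<N$ the surface $S_j$ is a plane
blown up at the single point $q_{i,j+1}$. It is ruled by the proper transforms of
the lines through that point, which we call \emph{fibers}. It also follows that
$S_j$ and $S_{j'}$ are disjoint when $|j-j'|>1$. For $j+1<N$, the curve
$S_j\cap S_{j+1}$ is the exceptional curve of $S_j$, and in $S_{j+1}$ it is a line
that misses $q_{i,j+2}$. So it is a section of both rulings.

Consequently, \emph{the fibers of $S_1,\dots,S_{N-1}$ join up into pairwise disjoint
chains}, each containing one fiber of each of these surfaces. The $i$th axis is not
tangent to $\ell_i$, so $A_{i,1}$ meets the exceptional locus of $\pi$ in one
point, which lies on $S_1$ only. By its definition,
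$A_{i,2}\cup\dots\cup A_{i,N}$ is the chain through that point.

\subsection{Homology}\label{sec:homology}

Among the classes $H_{i'}$ and $E_{i',j'}$, only two restrict nontrivially to $S_j$.
The class $E_{i,j}$ restricts to minus the pullback of a line, and, if $j<N$, the
class $E_{i,j+1}$ restricts to the exceptional curve. By \eqref{eq:K}, $-K_{V_0}$
therefore restricts to twice the fiber class on $S_j$ for $j<N$, and to $\cO(2)$ on
$S_N$. Thus, for an irreducible curve $C$ contracted by $\pi$,
\begin{equation}\label{eq:nef}
-K_{V_0}\cdot C\ge0,\quad\text{with equality only if $C$ is a fiber.}
\end{equation}
The fiber $A_{i,j+1}\subset S_j$ has degree $-1$ on $E_{i,j}$ and degree $1$ on
$E_{i,j+1}$. The curve $A_{i,1}$ has degree $1$ on $H_i$ and on $E_{i,1}$. All other
degrees on the basis vanish. Hence $K_{V_0}\cdot A_{i,j}=0$ for all $i,j$, and
comparison with \eqref{eq:beta} gives
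\[
\sum_{i,j}d_{i,j}[A_{i,j}]=\beta_\vd\quad\text{in }H_2(V_0,\bZ).
\]

\section{Local to global}\label{sec:local}

It remains to identify the local invariants with invariants of $V_0$. Cases (i)
and (ii) are treated together, and no monotonicity of the $d_{i,j}$ is assumed.

\begin{prop}\label{prop:special}
In cases \textup{(i)} and \textup{(ii)}, every stable map $f\colon\Sigma\to V_0$ of
class $\beta_\vd$ has image in $Y^N$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:image} with $t=0$. In case (i), the equations \eqref{eq:curve}
become
\[
x_1x_2=x_2x_3=x_3x_1=0,
\]
which define the union of the three axes. In case (ii), $Z$ is the first axis. In
either case, intersecting with the $H_i$ shows that
\[
f_*[\Sigma]=\sum_id_{i,1}A_{i,1}+R,
\]
where $R$ is an effective cycle contracted by $\pi$. Since $\beta_\vd$ and the
$A_{i,1}$ have degree zero on $K_{V_0}$, so does $R$. By \eqref{eq:nef}, every
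component of $R$ is a fiber. Each connected component of the support of $R$
therefore lies in one of the disjoint chains of Section~\ref{sec:exceptional}.
Because $f(\Sigma)$ is connected, that chain meets some $A_{i,1}$. So it is
$A_{i,2}\cup\dots\cup A_{i,N}$.
\end{proof}

\begin{prop}\label{prop:global}
In cases \textup{(i)} and \textup{(ii)}, the local invariant $N^g_\vd(Y^N)$ is
defined and equals $\gw^{V_0}_{g,\beta_\vd}$.
\end{prop}

\begin{proof}
Let $U$ be as in Lemma~\ref{lem:nbhd}. Let $\mathcal M$ be the stack of genus $g$
stable maps to $U$ that have the same degree as the cycle $\sum d_{i,j}A_{i,j}$ on
every line bundle on $U$. Each such line bundle extends to $X^{N+1}$ and to $V_0$,
and on these two varieties a curve class is determined by its degrees on line
bundles. So in each of the stacks $\Mbar_g(X^{N+1},\vd)$ and
$\Mbar_g(V_0,\beta_\vd)$, the open substack of maps with image in $U$ is
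$\mathcal M$. Both obstruction theories restrict to the one defined by $T_U$.

By Proposition~\ref{prop:special}, $\mathcal M$ is all of $\Mbar_g(V_0,\beta_\vd)$,
and its points are exactly the maps with image in $Y^N$. In particular
$\mathcal M$ is proper, so it is closed as well as open in $\Mbar_g(X^{N+1},\vd)$.
Thus $N^g_\vd(Y^N)$ is defined, and it is the degree of
$[\mathcal M]^{\mathrm{vir}}=[\Mbar_g(V_0,\beta_\vd)]^{\mathrm{vir}}$.
\end{proof}

\end{document}
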